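# The Fraction Harmed with a Randomized Adoption Date

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments identify the distribution of each potential outcome, but not their joint distribution or the fraction of units that a treatment harms. Recent work identifies these objects when the transition probabilities from untreated to treated outcomes are common to all observed groups. That condition is generally violated by latent effect modifiers. We show that it can be dropped when the date of treatment is randomized. Each unit may have its own transition probabilities, arbitrarily related to its untreated outcomes, provided they are stable over time. In a long panel, the joint distribution is identified under a condition on untreated outcomes alone. Under stationarity, we give a necessary and sufficient condition and the identified set when it fails. For short panels, we derive sharp bounds and the rate at which they shrink.

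## 1 Introduction

A treatment that helps on average may still hurt many of those who receive it. The fraction harmed, probabilities of causation and the distribution of individual gains all depend on the joint distribution of treated and untreated outcomes, which random assignment does not reveal. The usual response is to report bounds (e.g., Heckman, Smith and Clements, 1997; Tian and Pearl, 2000; Fan and Park, 2010; Kallus, 2022).

Wu and Mao (2025) obtain point identification when several trials differ in untreated risk but share the conditional distribution of the treated outcome given the untreated one. Shahn and Madigan (2025) replace trials by covariate strata. Both papers point to the same obstacle: unobserved characteristics can affect both the untreated outcome and the response to treatment. Wu and Mao list this as a way their assumption may fail. Shahn and Madigan argue that it can hold exactly only in unusual circumstances, and propose a sensitivity analysis. Neither gives identification under unrestricted latent effect modification.

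We solve this problem for time-invariant effect modifiers when the date of treatment is randomized, as in a staggered rollout (Athey and Imbens, 2022). The modifiers may have any dimension and any dependence with untreated outcomes, and no proxy for them is assumed. Each unit starts treatment at most once, so its response probabilities cannot be estimated from its own history. For a binary outcome, we find the following.

1. In a long panel, the fraction harmed is identified whenever forecasts of the untreated outcome from its own past do not converge. Stationarity is not needed.
2. Under stationarity, the only remaining ambiguity comes from units whose untreated outcomes are serially independent. We give the identified set in closed form.
3. With $T$ periods and heterogeneous Markov outcomes, the identified set shrinks exponentially if autocorrelations are bounded away from zero. It shrinks at the exact rate $T^{-1/2}$ if they have a bounded density that is positive near zero.

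We also treat categorical and continuous outcomes and any length of exposure.

Several papers use panels to study distributions of effects. Bonhomme and Sauder (2011) and Arellano and Bonhomme (2012) use deconvolution, which requires an additive model and errors independent of the effects. Callaway (2021) derives bounds from a stable copula of untreated outcomes. Chernozhukov, Fernández-Val, Hahn and Newey (2013) study how bounds on average and quantile effects shrink with $T$; those parameters involve only marginal distributions. Koch and Imai (2026) characterize identification through restrictions on the support of potential outcomes. We impose neither additivity nor support restrictions. Transition probabilities between potential outcomes were proposed as effect measures by Huitfeldt, Goldstein and Swanson (2018).

Our short-panel bounds remove an unidentified term step by step, using the stability of responses over calendar time. Cellini, Ferreira and Rothstein (2010) and Ferman and Tecchio (2023) use recursions of this kind for mean effects, under homogeneity across groups of units. The products in our recursion resemble the test martingales used for exchangeability by Ramdas, Ruf, Larsson and Koolen (2022). The long-panel results use a convergence lemma of Blackwell and Dubins (1962), and the sharp bounds use linear programming, as in Balke and Pearl (1997).

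Section 2 treats a binary outcome in the first period of treatment. It decomposes the existing estimand (Section 2.1) and then studies point identification (Section 2.2) and partial identification (Section 2.3). Section 3 covers general outcomes and exposures, and Section 4 concludes. The longer proofs are in the Appendix.

## 2 Binary outcomes

A population is followed over periods $t=1,\dots,T$, where $T$ may be infinite. We omit the unit index. Treatment starts at date $S$ and is never withdrawn, with $S=\infty$ for units that are never treated. Let $Y_t(s)\in\{0,1\}$ be the outcome at $t$ if treatment starts at $s$. We observe the distribution of $S$ and the outcomes $Y_t=Y_t(S)$.

Write
$$U_t=Y_t(\infty),\qquad R_t=Y_t(t)$$
for the untreated outcome and the outcome of a newly treated unit. Let $U=(U_t)_{t\le T}$ and $U_{1:t}=(U_1,\dots,U_t)$. Let $\mathcal F_t=\sigma(U_{1:t})$, with $\mathcal F_0$ trivial and $\mathcal F_\infty=\sigma(U)$. The value one is favorable, so the fraction harmed in period $s$ is
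$$H_s=\mathbb P(U_s=1,\ R_s=0).$$

**Assumption 2.1 (Randomized adoption).**

1. *No anticipation:* $Y_t(s)=U_t$ for $t<s$.
2. *Independence:* $S$ is independent of the potential outcomes.
3. *Positivity:* every date, including $\infty$, has positive probability.

The never-treated cohort identifies the law of $U$. Cohort $S=t$ identifies the law of $(U_{1:t-1},R_t)$. No cohort reveals $U_t$ and $R_t$ together, so point identification requires an assumption that links them.

**Assumption 2.2 (Stable response).** There are a latent variable $\alpha$ and functions $a=a(\alpha)$ and $b=b(\alpha)$, with values in $[0,1]$, such that for all $t$,
$$\mathbb P(R_t=1\mid U,\alpha)=a(1-U_t)+bU_t .$$

Thus, $a$ is the unit's probability that treatment turns a failure into a success, and $1-b$ is its probability that treatment does the reverse. The joint law of $(U,\alpha)$ is unrestricted. The assumption holds if $R_t=g(U_t,\alpha,\eta_t)$ for an unknown function $g$ and identically distributed shocks $\eta_t$ independent of $(U,\alpha)$. When $\alpha$ is constant, it implies the invariance condition of Wu and Mao (2025), with dates and past outcomes in the role of trials.

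Let $d=b-a$. The *identified set* of a parameter is the set of its values over all structures that satisfy the stated assumptions and generate the observed distribution.

### 2.1 Decomposition of the pooled estimand

With common response probabilities, stratifying on the lagged outcome identifies $d$ by
$$\beta=\frac{\operatorname{Cov}(U_1,R_2)}{\operatorname{Cov}(U_1,U_2)}.$$
Heterogeneity adds a selection term to this ratio.

**Proposition 2.1.** *Let $p_t=\mathbb E[U_t\mid\alpha]$. Under Assumptions 2.1 and 2.2, if $\operatorname{Cov}(U_1,U_2)\ne0$,*
$$\beta=\frac{\mathbb E[d\operatorname{Cov}(U_1,U_2\mid\alpha)]+\operatorname{Cov}(p_1,\ a+dp_2)}{\mathbb E[\operatorname{Cov}(U_1,U_2\mid\alpha)]+\operatorname{Cov}(p_1,p_2)} .$$

*Proof.* Assumption 2.2 gives $\operatorname{Cov}(U_1,R_2)=\operatorname{Cov}(U_1,a+dU_2)$. Apply the law of total covariance to the numerator and the denominator. ∎

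The first term in the numerator compares a unit with itself at different levels of risk. The second compares different units, and it can create harm where there is none.

For example, take two equally likely types with serially independent outcomes. One has $p_t=1/4$ and $(a,b)=(1/3,1)$. The other has $p_t=3/4$ and $(a,b)=(0,1)$. Nobody is harmed. The pooled equations, however, have the solution $(a,b)=(3/8,7/8)$, which implies that one unit in sixteen is harmed.

### 2.2 Point identification of the fraction harmed

A long history removes the selection term. Define the identified forecasts
$$\pi_t=\mathbb P(U_t=1\mid\mathcal F_{t-1}),\qquad m_t=\mathbb P(R_t=1\mid\mathcal F_{t-1}).$$
Also define $\bar a=\mathbb E[a\mid U]$ and $\bar b=\mathbb E[b\mid U]$, the average response probabilities among units with a given untreated path.

**Proposition 2.2.** *Suppose that $T=\infty$ and that Assumptions 2.1 and 2.2 hold.*

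1. *Almost surely,*
$$m_t-\bar a(1-\pi_t)-\bar b\pi_t\longrightarrow0. \tag{1}$$
2. *If $\pi_t$ almost surely fails to converge, then $(\bar a,\bar b)$ is identified. So is $H_s=\mathbb E[U_s(1-\bar b)]$, for every $s$.*
3. *Suppose that $a,b\in[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$. Then $(\bar a,\bar b)$ is identified if and only if $D=0$ is the only bounded function of $U$ satisfying*
$$\mathbb E[D(U_{t+1}-U_t)\mid\mathcal F_{t-1}]=0\quad\text{for all }t\ge1. \tag{2}$$

*Proof.* Parts 1 and 2 are special cases of Proposition 3.1. For part 3, see Appendix A.3. ∎

Equation (1) says that, along each untreated path, the points $(\pi_t,m_t)$ approach a line with intercept $\bar a$ and slope $\bar b-\bar a$. Two distinct limit points of $\pi_t$ determine that line. The type $\alpha$ itself need not be learned. It is enough that what the history says about $a$ and $b$ eventually settles, which always happens, while the forecast of $U_t$ keeps moving.

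Forecasts can keep moving because of serial dependence or because of aggregate fluctuations. If $\pi_t$ converged, the martingale strong law would give the same limiting success rate on any infinite set of dates selected using the past. Part 2 therefore applies if each unit's long-run success rate differs after successes and after failures, or in booms and in recessions.

Part 3 gives the exact condition for an arbitrary law of $U$. Equation (2) says that $U$ is conditionally identically distributed, in the sense of Berti, Pratelli and Rigo (2004), under the signed measure with density $D$. Exchangeable outcomes are the leading example. Under stationarity, the obstacle takes a simple form.

**Assumption 2.3 (Stationarity).** $T=\infty$, and $U$ is stationary conditional on $\alpha$.

Let $\mu$ be the ergodic component of $U$, that is, the law defined by the long-run frequencies of all finite patterns in the path. Let $p=\mu(U_1=1)$ and $q=\mathbb E[R_1\mid\mu]$. Let $\mathcal E$ be the event that $\mu$ is not the law of an i.i.d. sequence.

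**Proposition 2.3.** *Under Assumptions 2.1–2.3, $q$ and $H^{\mathcal E}=\mathbb E[\mathbf 1_{\mathcal E}\,p(1-\bar b)]$ are identified. The identified set for $H_s$ is*
$$\Big[\,H^{\mathcal E}+\mathbb E\big[\mathbf 1_{\mathcal E^c}\max\{p-q,0\}\big],\ \ H^{\mathcal E}+\mathbb E\big[\mathbf 1_{\mathcal E^c}\min\{p,1-q\}\big]\,\Big].$$
*In particular, $H_s$ is point identified if and only if $\min\{p,1-p,q,1-q\}=0$ almost surely on $\mathcal E^c$.*

*Proof.* This specializes Proposition 3.2; see Appendix A.4. ∎

Any serial dependence within a unit, of any sign or order, identifies its contribution to the fraction harmed. For the remaining units, one obtains the Fréchet bounds given $\mu$, and these cannot be improved.

### 2.3 Partial identification of the fraction harmed

With finitely many periods, we start from an observable quantity and correct it repeatedly. Cohort $s+1$ identifies
$$\mathbb E[U_s(1-R_{s+1})]=H_s+\mathbb E[dM_0],\qquad M_0=U_s(1-U_{s+1}). \tag{3}$$
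The last term is unknown. However, for any bounded $\mathcal F_{t-1}$-measurable $G$, cohorts $t$ and $t+1$ identify
$$\mathbb E[G(R_t-R_{t+1})]=\mathbb E[d\,G(U_t-U_{t+1})]. \tag{4}$$
The intercept $a$ cancels in (4), whatever its relation to $G$. Subtracting (4) from (3) leaves an error of the same form as before, so the step can be repeated.

Let $t_j=s+2j$. Choose bounded $\mathcal F_{t_j-1}$-measurable weights $\gamma_j$ and define
$$M_j=M_{j-1}\big[1-\gamma_j(U_{t_j}-U_{t_j+1})\big].$$

**Proposition 2.4.** *Suppose that Assumptions 2.1 and 2.2 hold and that $s+2N+1\le T$. Then*
$$\Theta_N=\mathbb E[U_s(1-R_{s+1})]-\sum_{j=1}^N\mathbb E\big[M_{j-1}\gamma_j(R_{t_j}-R_{t_j+1})\big]$$
*is identified, and $H_s=\Theta_N-\mathbb E[dM_N]$. Hence $|H_s-\Theta_N|\le\mathbb E|M_N|$.*

*Proof.* The variable $M_{j-1}\gamma_j$ is $\mathcal F_{t_j-1}$-measurable. By (4), the $j$th summand equals $\mathbb E[d(M_{j-1}-M_j)]$. Sum over $j$ and use (3) and $|d|\le1$. ∎

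The estimand $\Theta_N$ is a linear combination of cohort means. Its error bound depends only on untreated outcomes. Suitable weights make that bound small, as the next result shows for heterogeneous Markov chains.

**Assumption 2.4 (Markov mixture).** The law of $U$ is a mixture of stationary Markov chains, indexed by their mean $p$ and first autocorrelation $\lambda$. All transition probabilities lie in $[\varepsilon,1-\varepsilon]$, where $0<\varepsilon<1/2$.

This assumption concerns only the identified law of $U$. It does not restrict how $(a,b)$ depends on $(p,\lambda)$.

**Proposition 2.5.** *Suppose that Assumptions 2.1, 2.2 and 2.4 hold. Fix $s$, let $s+5\le T<\infty$, and set $n=\lfloor(T-s-1)/4\rfloor$. Let $W_T$ be the length of the identified set for $H_s$. Then*
$$W_T\le4\,\mathbb E\big[\exp(-2\varepsilon^6n\lambda^2)\big]. \tag{5}$$
*If also $a,b\in[\varepsilon,1-\varepsilon]$, the following lower bounds hold.*

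1. $W_T\ge\frac\varepsilon2(2\varepsilon)^T$.
2. *Suppose that $(p,\lambda)$ has a density bounded away from zero on $I\times[-\lambda_0,\lambda_0]$, for some $\lambda_0>0$ and some interval $I$ of positive length. Then $W_T\ge cT^{-1/2}$ for a constant $c>0$ that does not depend on $T$.*

*Proof.* See Appendix A.6. ∎

If $|\lambda|$ is bounded away from zero, (5) decays exponentially, and part 1 rules out faster than exponential decay. If $\lambda$ has a bounded density, (5) is $O(T^{-1/2})$, which matches part 2.

## 3 General outcomes and exposures

Now let outcomes take values in a compact metric space $\mathcal Y$. This covers categorical outcomes and, using the extended real line, continuous ones. Fix an exposure length $\tau\ge0$, put $h=\tau+1$, and redefine
$$R_t=Y_t(t-\tau),\qquad t\ge h.$$
Assumption 2.1 identifies the law of $(U_{1:t-h},R_t)$. Assumption 2.2 is replaced by the following.

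**Assumption 3.1 (Stable response).** There are a latent variable $\alpha$ and a measurable family of Markov kernels $K_\alpha$ on $\mathcal Y$ such that
$$\mathbb P(R_t\in B\mid U,\alpha)=K_\alpha(U_t,B)$$
for all $t\ge h$ and all Borel sets $B$. Each map $u\mapsto K_\alpha(u,\cdot)$ is weakly continuous.

Continuity is automatic for finite $\mathcal Y$. Outcomes at other exposures are unrestricted, so the results can be applied to each exposure with a different kernel.

### 3.1 Point identification with general outcomes

Let $C(\mathcal Y)$ be the space of continuous real functions with the supremum norm. Let $\pi_t$ now denote the conditional law of $U_t$ given $\mathcal F_{t-h}$. For $f\in C(\mathcal Y)$, define the random continuous function
$$k_f(u)=\mathbb E\Big[\int f(r)K_\alpha(u,dr)\ \Big|\ U\Big].$$

**Proposition 3.1.** *Suppose that $T=\infty$ and that Assumptions 2.1 and 3.1 hold. For each $f\in C(\mathcal Y)$, almost surely,*
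$$\mathbb E[f(R_t)\mid\mathcal F_{t-h}]-\int k_f\,d\pi_t\longrightarrow0. \tag{6}$$
*Suppose further that, almost surely,*
$$v\in C(\mathcal Y)\ \text{ and }\ \int v\,d\pi_t\to0\quad\Longrightarrow\quad v=0. \tag{7}$$
*Then every $k_f$ is identified, and so is the joint law of $(U,R_s)$ for every $s\ge h$.*

*Proof.* See Appendix A.2. ∎

Condition (7) is a completeness condition in the sense of Newey and Powell (2003), applied to the forecasts along one path. For finite $\mathcal Y$, it says that the limit points of $\pi_t$ span $\mathbb R^{\mathcal Y}$. For a binary outcome, it says that $\pi_t$ does not converge.

**Remark 1.** Suppose that untreated outcomes follow a stationary Gaussian AR(1) process, with a unit-specific mean, positive variance and nonzero coefficient. If $\int v\,d\pi_t\to0$, Lemma A.2 gives $\mathbb E_\mu[v(U_{1+h})\mid U_1]=0$. A Gaussian convolution of the bounded function $v$ then vanishes identically, so $v=0$ and (7) holds. The distribution of individual effects $R_s-U_s$ is therefore identified. This includes the case $R_t=G_\alpha(U_t)$, where each unit has its own unknown increasing bijection $G_\alpha$ of the real line.

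For finite $\mathcal Y$ and stationary outcomes, we can also describe what is identified when (7) fails. Let $\bar K=\mathbb E[K_\alpha\mid U]$, a random stochastic matrix. For $\ell\ge0$ and $x\in\mathcal Y^\ell$, define the row vector
$$v_x(y)=\mu(U_{1:\ell}=x,\ U_{\ell+h}=y).$$
Let $V$ be the span of these vectors, and define
$$\mathcal K=\{L:\ L\text{ is a stochastic matrix and }v(L-\bar K)=0\text{ for all }v\in V\}.$$
Consider a parameter $\theta=\mathbb E[\varphi(U_s,R_s)]$ with $s\ge h$, and put
$$\Phi(L)=\sum_{y,r}\mu(U_1=y)\,L(y,r)\,\varphi(y,r).$$

**Proposition 3.2.** *Suppose that $\mathcal Y$ is finite and that Assumptions 2.1, 2.3 and 3.1 hold. Then $\mathcal K$ is an identified function of $\mu$, and the identified set for $\theta$ is*
$$\Big[\,\mathbb E\min_{L\in\mathcal K}\Phi(L),\ \ \mathbb E\max_{L\in\mathcal K}\Phi(L)\,\Big].$$
*Suppose also that all entries of $\bar K$ and all probabilities $\mu(U_1=y)$ are almost surely positive. Then the law of $(U_s,R_s)$ is identified if and only if $V=\mathbb R^{\mathcal Y}$ almost surely.*

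*Proof.* See Appendix A.4. ∎

### 3.2 Partial identification with general outcomes

The correction in Proposition 2.4 is one member of a larger family, and the best member of that family gives sharp bounds. Let $\mathcal Y$ and $T$ be finite. For functions $g_t:\mathcal Y^{t-h}\times\mathcal Y\to\mathbb R$, define the identified quantity
$$\Theta(g)=\sum_{t=h}^T\mathbb E[g_t(U_{1:t-h},R_t)]$$
and the residual
$$\rho_g(y,r)=\varphi(y,r)\mathbf 1(U_s=y)-\sum_{t=h}^Tg_t(U_{1:t-h},r)\mathbf 1(U_t=y).$$

**Proposition 3.3.** *Under Assumptions 2.1 and 3.1, with $\mathcal Y$ finite and $h\le s\le T<\infty$, the identified set for $\theta$ is $[\underline\theta_T,\overline\theta_T]$, where*
$$\underline\theta_T=\max_g\Big\{\Theta(g)+\mathbb E\sum_y\min_r\rho_g(y,r)\Big\},$$
$$\overline\theta_T=\min_g\Big\{\Theta(g)+\mathbb E\sum_y\max_r\rho_g(y,r)\Big\}.$$
*For an infinite panel, the identified set is $[\lim_T\underline\theta_T,\ \lim_T\overline\theta_T]$, where the bounds at $T$ use the first $T$ periods.*

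*Proof.* See Appendix A.5. ∎

**Remark 2.** Assumption 3.1 is a cross-world restriction, and randomization does not guarantee it. It allows persistent effect modifiers of any kind, but requires a unit's response probabilities to be constant over time. It generally fails when treatment shifts the index of a dynamic threshold-crossing model, because the response then depends on the lagged outcome even given $U_t$ and $\alpha$.

## 4 Conclusion

Randomizing the date of treatment can identify the joint distribution of potential outcomes when response probabilities differ arbitrarily across units and are stable over time. Identification comes from predictable movements in a unit's own untreated risk. For stationary binary outcomes, the method resolves every unit whose untreated outcomes are serially dependent, and nothing beyond the conditional Fréchet bounds can be learned about the others.

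In finite panels, a recursive correction gives explicit bounds, and optimizing the correction gives sharp ones. Our rate results cover binary outcomes in the first period of treatment. Rates for longer exposures and sampling inference are not addressed here.

## A Proofs

Structures that generate the same data have the same law of $U$. We therefore compare their functions of $U$ on a common path space.

### A.1 Two lemmas

For finite $\mathcal Y$, call a stochastic matrix $L$ that is a measurable function of $U$ *feasible* if
$$\mathbb E[L(U_t,r)\mid\mathcal F_{t-h}]=\mathbb P(R_t=r\mid\mathcal F_{t-h})\quad\text{for all }t\ge h\text{ and }r\in\mathcal Y. \tag{8}$$
The right side is identified.

**Lemma A.1.** *Let $\mathcal Y$ be finite. In every structure that satisfies Assumptions 2.1 and 3.1 and generates the data, $\bar K$ is feasible and $\mathbb P(R_t=r\mid U)=\bar K(U_t,r)$. Conversely, every feasible $L$ equals $\bar K$ in some such structure. In that structure, $\alpha$ can be any function of $U$ that determines $L$.*

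*Proof.* The first statement follows from iterated expectations.

For the converse, draw $U$ from its identified law. Given $U$, draw the $R_t$ independently with laws $L(U_t,\cdot)$. Assumption 3.1 then holds. By (8), each pair $(U_{1:t-h},R_t)$ has its observed law.

Now fix an adoption date $s$ and set $Y_t(s)=U_t$ for $t<s$. If $s+\tau\le T$, set $Y_{s+\tau}(s)=R_{s+\tau}$. Draw the other treated outcomes from their observed conditional law in cohort $s$, given $(U_{1:s-1},R_{s+\tau})$. If $s+\tau>T$, draw all treated outcomes from their observed conditional law given $U_{1:s-1}$.

Finally, draw $S$ independently from its observed law. Assumption 2.1 holds, and every cohort has its observed distribution. ∎

**Lemma A.2.** *Let $U$ be stationary with ergodic component $\mu$. Almost surely, every $v\in C(\mathcal Y)$ with $\int v\,d\pi_t\to0$ satisfies*
$$\mathbb E_\mu[g(U_{1:\ell})\,v(U_{\ell+h})]=0\quad\text{for all }\ell\ge0\text{ and }g\in C(\mathcal Y^\ell).$$

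*Proof.* Fix $\ell$, $g$ and an arbitrary $v\in C(\mathcal Y)$. For $t\ge\ell+h$, put $G_t=g(U_{t-h-\ell+1},\dots,U_{t-h})$. The variables
$$G_t\Big(v(U_t)-\int v\,d\pi_t\Big)$$
are bounded, are $\mathcal F_t$-measurable, and have mean zero given $\mathcal F_{t-h}$. Along each residue class modulo $h$ they are martingale differences, so their averages tend to zero almost surely. The ergodic theorem, applied to $G_tv(U_t)$, then gives
$$\frac1n\sum_{t=\ell+h}^nG_t\int v\,d\pi_t\longrightarrow\mathbb E_\mu[g(U_{1:\ell})v(U_{\ell+h})]\quad\text{a.s.}$$
Outside one null set, this holds for all $\ell$ and for countable dense sets of $g$ and $v$. By uniform approximation, it then holds for all $g$ and $v$. The limit is zero whenever $\int v\,d\pi_t\to0$. ∎

### A.2 Proof of Proposition 3.1

We use two standard results.

- If $X$ is an integrable random element of a separable Banach space, then $\mathbb E[X\mid\mathcal F_t]\to\mathbb E[X\mid\mathcal F_\infty]$ in norm, almost surely (Neveu, 1975, Chapter V).
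- If uniformly bounded real random variables $Z_t$ tend to zero almost surely, then $\mathbb E[Z_t\mid\mathcal F_t]\to0$ almost surely (Blackwell and Dubins, 1962, Theorem 2).

Fix $f$. The function $u\mapsto\int f(r)K_\alpha(u,dr)$ is a bounded random element of the separable space $C(\mathcal Y)$. Its conditional expectation $k=k_f$ is therefore well defined in $C(\mathcal Y)$. Assumption 3.1 gives
$$\mathbb E[f(R_t)\mid U]=k(U_t). \tag{9}$$

Let $k^t=\mathbb E[k\mid\mathcal F_t]$ and $Z_t=\|k-k^t\|$. By the first result, $Z_t\to0$ almost surely. Since $k^{t-h}$ is $\mathcal F_{t-h}$-measurable,
$$\mathbb E[k^{t-h}(U_t)\mid\mathcal F_{t-h}]=\int k^{t-h}\,d\pi_t .$$
Together with (9), this gives
$$\Big|\mathbb E[f(R_t)\mid\mathcal F_{t-h}]-\int k\,d\pi_t\Big|\le\mathbb E[Z_{t-h}\mid\mathcal F_{t-h}]+Z_{t-h}.$$
The right side tends to zero almost surely by the second result. This proves (6).

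Let $k'$ be the corresponding function in another structure with the same data. Both $\pi_t$ and $\mathbb E[f(R_t)\mid\mathcal F_{t-h}]$ are common to the two structures. Hence (6) gives $\int(k-k')\,d\pi_t\to0$ almost surely. Under (7), $k=k'$.

By (9), $\mathbb E[G\,f(R_s)]=\mathbb E[G\,k_f(U_s)]$ is then identified for every bounded function $G$ of $U$ and every $f\in C(\mathcal Y)$. These expectations determine the law of $(U,R_s)$. ∎

### A.3 Proof of part 3 of Proposition 2.2

We first claim that $(\bar a,\bar b)$ is unidentified if and only if there are bounded functions $A$ and $D$ of $U$, not both zero almost surely, such that
$$\mathbb E[A+DU_t\mid\mathcal F_{t-1}]=0\quad\text{for all }t\ge1. \tag{10}$$
By Lemma A.1, two distinct feasible pairs differ by $(A,A+D)$ for some solution of (10). Conversely, take a solution of (10). Since $\bar a,\bar b\in[\varepsilon,1-\varepsilon]$, adding a small multiple of $(A,A+D)$ to $(\bar a,\bar b)$ gives another feasible pair. This proves the claim.

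Suppose that (10) holds. Condition the equation for $t+1$ on $\mathcal F_{t-1}$ and subtract the equation for $t$. The result is (2). Moreover, $D$ is not zero. Otherwise $\mathbb E[A\mid\mathcal F_t]=0$ for all $t$, which forces $A=0$.

Conversely, let a bounded nonzero $D$ satisfy (2). Then $X_t=\mathbb E[DU_{t+1}\mid\mathcal F_t]$ is a bounded martingale. Put $A=-\lim_tX_t$. Then $\mathbb E[A\mid\mathcal F_{t-1}]=-X_{t-1}$, which is (10). ∎

### A.4 Proofs of Propositions 3.2 and 2.3

Apply the ergodic decomposition conditional on $\alpha$. Under Assumption 2.3, it shows that the law of $U$ given $(\alpha,\mu)$ is $\mu$. Thus $U$ and $\alpha$ are independent given $\mu$. Since $\mu$ is a function of $U$, we have $\bar K=\mathbb E[K_\alpha\mid\mu]$, and hence $\theta=\mathbb E\,\Phi(\bar K)$.

*Validity.* Consider another structure that satisfies the assumptions and generates the data, with matrix $\bar K'$. Let $\delta$ be a column of $\bar K'-\bar K$. By (6), $\int\delta\,d\pi_t\to0$ almost surely. Lemma A.2 gives $v_x\delta=0$ for every $x$. Therefore $\bar K'\in\mathcal K$, and the two structures have the same set $\mathcal K$. The value $\mathbb E\,\Phi(\bar K')$ lies in the stated interval.

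*Sharpness.* Let $L\in\mathcal K$ be a measurable function of $\mu$. For $t\ge h$ and $x\in\mathcal Y^{t-h}$, conditioning on $\mu$ gives
$$\mathbb E\big[\mathbf 1(U_{1:t-h}=x)\,(L-\bar K)(U_t,r)\big]=\mathbb E\Big[\sum_yv_x(y)(L-\bar K)(y,r)\Big]=0.$$
So $L$ is feasible. Lemma A.1, with $\alpha=\mu$, yields a structure that generates the data, satisfies Assumption 2.3, and has $\theta=\mathbb E\,\Phi(L)$.

The set $\mathcal K$ is nonempty, compact and convex. It is defined by countably many linear equations whose coefficients are measurable in $\mu$. The measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19) provides a measurable minimizer and maximizer of $\Phi$ over $\mathcal K$. Their convex combinations attain every point of the interval.

*Point identification.* If $V=\mathbb R^{\mathcal Y}$ almost surely, then $\mathcal K=\{\bar K\}$. Otherwise, there is a $y$ such that, with positive probability, some $\delta\in V^\perp$ has $\delta(y)\ne0$. On that event, add a small multiple of $\delta$ to a column $r$ of $\bar K$ and subtract it from another column. The result lies in $\mathcal K$, because the entries of $\bar K$ are positive. The interval for $\mathbb P(U_s=y,R_s=r)$ therefore has positive length. This proves Proposition 3.2.

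For Proposition 2.3, take $\mathcal Y=\{0,1\}$ and $h=1$. The empty history gives the vector $(1-p,p)\in V$. Every $v_x$ is proportional to this vector if and only if, under $\mu$, $U_{\ell+1}$ is independent of $U_{1:\ell}$ for all $\ell$. That is the event $\mathcal E^c$.

On $\mathcal E$, therefore, $\mathcal K=\{\bar K\}$. On $\mathcal E^c$, the set $\mathcal K$ consists of the pairs $(a',b')\in[0,1]^2$ with $(1-p)a'+pb'=q$. Over these pairs, $p(1-b')$ ranges from $\max\{p-q,0\}$ to $\min\{p,1-q\}$. The length of this range is $\min\{p,1-p,q,1-q\}$. ∎

### A.5 Proof of Proposition 3.3

By Lemma A.1, the identified set consists of the values
$$\theta(L)=\mathbb E\sum_rL(U_s,r)\varphi(U_s,r)$$
over feasible $L$. For finite $T$, the feasible set is a nonempty compact polytope, so these values form a closed interval.

Attach a multiplier $g_t(x,r)$ to each constraint
$$\mathbb E[\mathbf 1(U_{1:t-h}=x)L(U_t,r)]=\mathbb P(U_{1:t-h}=x,\ R_t=r).$$
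The Lagrangian is
$$\Theta(g)+\mathbb E\sum_{y,r}L(y,r)\rho_g(y,r).$$
Maximize it separately over each row of $L$ on each path. The result is $\Theta(g)+\mathbb E\sum_y\max_r\rho_g(y,r)$. Linear programming duality gives the upper endpoint and shows that the minimum over $g$ is attained. Replacing $\varphi$ by $-\varphi$ gives the lower endpoint.

For an infinite panel, let $\mathcal L_T$ be the set of $\mathcal F_\infty$-measurable stochastic matrices that satisfy (8) for $t\le T$. These sets are convex, weak-star compact in $L^\infty$, and decreasing in $T$. Their intersection is the feasible set.

For $T\ge s$, both $\theta(L)$ and the constraints defining $\mathcal L_T$ depend on $L$ only through $\mathbb E[L\mid\mathcal F_T]$. Hence $\theta(\mathcal L_T)=[\underline\theta_T,\overline\theta_T]$. Since $\theta$ is weak-star continuous, compactness gives $\theta(\bigcap_T\mathcal L_T)=\bigcap_T\theta(\mathcal L_T)$. ∎

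### A.6 Proof of Proposition 2.5

*Upper bound.* Assumption 2.4 implies $p\in[\varepsilon,1-\varepsilon]$ and $2\varepsilon\le1-\lambda\le2$. Put $\kappa=2\varepsilon^2$. For $j=1,\dots,2n$, define
$$\xi_j=(2U_{t_j-1}-1)(U_{t_j}-U_{t_j+1})\in[-1,1].$$
Let $\mathcal G_j$ be generated by $(p,\lambda)$ and $U_{1:t_j+1}$, where $t_0=s$. For a stationary binary Markov chain, $\mathbb E[U_{t+i}\mid U_t]=p+\lambda^i(U_t-p)$. Therefore
$$\mathbb E[\xi_j\mid\mathcal G_{j-1}]=\lambda(1-\lambda)\,|U_{t_j-1}-p| . \tag{11}$$
This has the sign of $\lambda$, and its absolute value lies between $\kappa|\lambda|$ and $2|\lambda|$.

We use the first $n$ blocks to learn the sign and size of $\lambda$, and the next $n$ to shrink the error. Let
$$\Sigma=\sum_{j=1}^n\xi_j,\qquad\gamma=\frac{\kappa\Sigma}{2n}.$$
In Proposition 2.4, take $N=2n$, with $\gamma_j=0$ for $j\le n$ and $\gamma_j=\gamma(2U_{t_j-1}-1)$ for $j>n$. Since $|\gamma|\le1$,
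$$0\le M_{2n}\le\Pi,\qquad\Pi=\prod_{j=n+1}^{2n}(1-\gamma\xi_j).$$

Condition on $(p,\lambda)$. The product $\Pi$ is unchanged when every $\xi_j$ changes sign. We may therefore assume that the conditional means in (11) lie in $[\kappa|\lambda|,2|\lambda|]$.

If $\gamma\ge0$, each factor of $\Pi$ has conditional mean at most $1-\gamma\kappa|\lambda|$. If $\gamma<0$, each has conditional mean at most $1-2\gamma|\lambda|$. Iterating and using $1+z\le e^z$,
$$\mathbb E[\Pi\mid\mathcal G_n]\le\exp\big(-\tfrac12\kappa^2|\lambda|\Sigma\big)+\exp\big(-\kappa|\lambda|\Sigma\big).$$
For $0\le z\le\kappa|\lambda|$, Hoeffding's lemma, applied successively to $\xi_n,\dots,\xi_1$, gives
$$\mathbb E[e^{-z\Sigma}\mid p,\lambda]\le\exp\big(-nz\kappa|\lambda|+\tfrac12nz^2\big)\le\exp\big(-\tfrac12nz\kappa|\lambda|\big).$$
Take $z=\kappa^2|\lambda|/2$ and $z=\kappa|\lambda|$. This yields
$$\mathbb E[\Pi\mid p,\lambda]\le2\exp(-n\kappa^3\lambda^2/4)=2\exp(-2\varepsilon^6n\lambda^2).$$
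Proposition 2.4 applies to every structure that generates the data, with the same $\Theta_{2n}$ and $\mathbb E M_{2n}$. Hence $W_T\le2\,\mathbb E M_{2n}$, which proves (5).

*Lower bounds.* Let $P(u)$ be the probability of the path $u\in\{0,1\}^T$. Let $Q_p(u)$ be its probability under i.i.d. Bernoulli($p$) sampling. Suppose that a finite measure $\nu$ on $(0,1)$ satisfies
$$\int Q_p(u)\,\nu(dp)\le P(u)\quad\text{for all }u. \tag{12}$$
Define
$$\delta_y(u)=\frac{\varepsilon}{P(u)}\int(y-p)\,Q_p(u)\,\nu(dp),\qquad y\in\{0,1\}.$$
Then $|\delta_y|\le\varepsilon$. For every $\mathcal F_{t-1}$-measurable $G$,
$$\mathbb E[G\,\delta_{U_t}(U)]=\varepsilon\int\mathbb E_{Q_p}[G(U_t-p)]\,\nu(dp)=0.$$
Both pairs $(\bar a,\bar b)\pm(\delta_0,\delta_1)$ are therefore feasible. By Lemma A.1, comparing their values of $H_s$ gives
$$W_T\ge2\,\mathbb E[U_s\delta_1(U)]=2\varepsilon\int p(1-p)\,\nu(dp). \tag{13}$$

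For part 1, note that $P(u)\ge\varepsilon^T$. So (12) holds when $\nu$ puts mass $(2\varepsilon)^T$ at $p=1/2$, and (13) gives the stated bound.

For part 2, the probability of $u$ given $(p,\lambda)$ is
$$Q_p(u)\prod_{t=2}^T(1+\lambda z_t),\qquad z_t=\frac{(u_{t-1}-p)(u_t-p)}{p(1-p)},\qquad|z_t|\le\frac1\varepsilon .$$
Let $\eta=\min\{\lambda_0,\ \varepsilon/(2\sqrt T)\}$. For $|\lambda|\le\eta$, the arithmetic–geometric mean inequality gives
$$\frac12\prod_t(1+\lambda z_t)+\frac12\prod_t(1-\lambda z_t)\ \ge\ \prod_t(1-\lambda^2z_t^2)^{1/2}\ \ge\ \Big(1-\frac1{4T}\Big)^{T/2}\ \ge\ \frac12 .$$
Let $c_0>0$ be a lower bound for the density of $(p,\lambda)$ on $I\times[-\lambda_0,\lambda_0]$. Integrating over $I\times[-\eta,\eta]$ shows that
$$P(u)\ge c_0\eta\int_IQ_p(u)\,dp .$$
Thus (12) holds when $\nu$ is $c_0\eta$ times Lebesgue measure on $I$. Since $\eta\ge\min\{\lambda_0,\varepsilon/2\}\,T^{-1/2}$, (13) gives $W_T\ge cT^{-1/2}$. ∎
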